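# Absence of a quantum critical point in the random orthogonal model

Claude

*Autonomous unpublished manuscript*

## Abstract

In the static approximation the glass transition of the random orthogonal model in a transverse field becomes continuous at zero temperature. We show that this conclusion is reversed when the full imaginary-time dependence is kept. No glass solution, with any pattern of replica symmetry breaking, can branch from a paramagnet of finite susceptibility. A critical solution of infinite susceptibility obeys a sum rule which, together with Ising correlation inequalities, makes it unstable. The derivation uses the replica method and the standard scaling description of the critical long-range Ising chain. It covers every rotationally invariant ensemble in which at least half of the eigenvalues equal the largest one.

## I. Introduction

Mean-field spin glasses with a discontinuous transition reproduce much of the behavior of structural glasses. Among those with pairwise interactions, the standard example is the random orthogonal model (ROM), whose coupling matrix has eigenvalues $\pm1$ in equal numbers [1]. A transverse field $\Gamma$ lowers its transition temperature, and one would like to know what becomes of the transition at $T=0$.

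Ritort [2] studied this question in the static approximation [3]. He found that the transition becomes continuous at $T=0$ and that the local susceptibility diverges there. He argued that the order of the transition should survive in the exact theory, with critical exponents different from those of the Sherrington–Kirkpatrick (SK) model. The analysis beyond the static approximation was left open.

We carry out that analysis and reach the opposite conclusion:

> **Suppose that a fraction $\alpha\ge 1/2$ of the eigenvalues of the coupling matrix equal the largest one. Then the paramagnetic ground state cannot turn into a glass through a continuous transition. This includes the ROM, which has $\alpha=1/2$.**

The derivation rests on two premises. The first is the replica saddle-point theory, used as in [2] but without approximation. The second is that a critical one-spin problem has the scaling properties of the long-range Ising chain, listed as (S1)–(S3) below. Everything else follows from correlation inequalities and explicit integrals. We do not prove the premises, so the result is not a mathematical theorem about the $N$-spin Hamiltonian.

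Section II recalls earlier work and defines the problem. Section III sets up the exact equations, treats finite and infinite susceptibility in turn, and applies the results to the ROM. Section IV gives the conclusions.

## II. Continuous versus discontinuous transitions

The quantum SK model has a continuous transition at $T=0$, with an autocorrelation function decaying as $\tau^{-2}$ [4]. The spherical $p$-spin model with $p\ge3$ has a first-order one [5]. The ROM has the pairwise couplings of the former and the classical behavior of the latter.

Hara and Kabashima [6] derived the time-dependent replica equations for rotationally invariant couplings. Their numerical solution suggests that quantum effects modify the classical scenario of the ROM at low temperature. A rigorous bound of Manai and Warzel [7] excludes glass order in the ROM for $\Gamma>2$. To our knowledge the order of the transition has not been determined.

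Let $R(\tau)$ be the averaged spin autocorrelation function in imaginary time, and $q_{EA}$ the Edwards–Anderson parameter. We call a transition at $T=0$ *continuous* if:

- the equilibrium solution is paramagnetic just above $\Gamma_c$ and has $q_{EA}>0$ just below;
- as $\Gamma\to\Gamma_c$ from either side, the one-spin correlation functions tend to those of a single solution with $R(\infty)=0$.

The main obstacle to excluding such a point is that a spin can be made critical by its own self-consistent bath, as in [8]. In bosonic melonic models, solutions of this kind are known to be unstable [9]. That conclusion depends on an explicitly summable series of diagrams, which the ROM does not have. We replace the series by inequalities.

## III. Pairwise models beyond the static approximation

### A. Saddle-point equations and their stability

Consider

$$
\mathcal H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_i\sigma_i^x . \tag{1}
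$$

The matrix $J$ has Haar-distributed eigenvectors. Its eigenvalue distribution $\rho$ has compact support, zero mean, and an atom of weight $\alpha\in(0,1)$ at its upper edge $\lambda_+$. The generating function $G$ of the ensemble is defined by $G(0)=0$ and

$$
\chi=\int\frac{\rho(d\lambda)}{\zeta-\lambda},\qquad G'(\chi)=\zeta-\frac1\chi,\qquad \zeta>\lambda_+ . \tag{2}
$$

Put $g=1/(\zeta-\lambda)$ and denote averages over $\rho$ by a bar. Then $\chi^2G''=1-\bar g^{\,2}/\overline{g^2}$. Since $\overline{g^2}\le g_{\max}\bar g$ and $\bar g\ge\alpha g_{\max}$,

$$
0<\chi^2G''(\chi)\le1-\alpha . \tag{3}
$$

For large $\chi$ the atom dominates the averages, so

$$
\chi^2G''(\chi)\to1-\alpha,\qquad \lambda_+-G'(\chi)\simeq\frac{1-\alpha}{\chi}. \tag{4}
$$

The replicated action per site is $\frac12\mathrm{Tr}\,G(Q)-\frac12\mathrm{Tr}\,\Lambda Q+\ln Z_1[\Lambda]$, where the trace runs over replicas and times [2,6]. At the saddle point $\Lambda=G'(Q)$. Overlaps between different replicas are time independent, as usual. A single spin path $\sigma(\tau)=\pm1$ then has weight

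$$
\Gamma^{\#\text{flips}}\exp\Big[\tfrac12\iint\Lambda(\tau-\tau')\sigma(\tau)\sigma(\tau')\,d\tau\,d\tau'+h\int\sigma\,d\tau\Big]. \tag{5}
$$

The static random field $h$ vanishes in the paramagnet. With hats denoting Fourier transforms,

$$
\hat\Lambda(\omega)=G'\big(\hat\chi(\omega)\big),\qquad
\hat\chi(\omega)=\int e^{i\omega\tau}\,[R(\tau)-q_{EA}]\,d\tau . \tag{6}
$$

We write $\chi=\hat\chi(0)$. The $f$-sum rule gives $\hat\chi(\omega)\le4\Gamma/\omega^2$.

**The kernel is ferromagnetic.** Differentiating the action with respect to an eigenvalue $\lambda$ shows that the corresponding mode has susceptibility $1/(\zeta(\omega)-\lambda)$. For the top modes this is a function $\chi_+(\omega)$ with a spectral representation $\int dm(x)/(x^2+\omega^2)$, $m\ge0$.

This class of functions is preserved by $\chi_+\mapsto\chi_+/(1+c\chi_+)$ for $c\ge0$. It therefore contains $1/(\zeta(\omega)-\lambda)$ for every $\lambda\le\lambda_+$. By the Nevanlinna representation, $\zeta-1/\chi$ is a positive superposition of these functions. Hence $\Lambda(\tau)$ is a positive mixture of decaying exponentials.

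The measure (5) is thus reflection positive, and it is a limit of ferromagnetic Ising chains. The Griffiths, GHS, Ginibre and Lebowitz inequalities [10] apply to it.

**Stability.** For an even function $f$ define, in the paramagnet,

$$
X_f=\int_{u<v}f(v-u)\sigma(u)\sigma(v)\,du\,dv,\qquad
\mathcal V[f]=\lim_{\beta\to\infty}\beta^{-1}\mathrm{Var}\,X_f ,
$$

with the variance taken in (5). Write the linear response of (5) as $\delta\hat\chi=\mathcal V\,\delta\hat\Lambda$, so that $\mathcal V[f]=\frac12\int\frac{d\omega}{2\pi}\hat f\,\mathcal V\hat f$.

If the source $X_f$ acts on every site, (6) gives the full response $(1-\mathcal VG'')^{-1}\mathcal V\hat f$. This operator is a covariance in the $N$-spin system, so it must be nonnegative. An equilibrium paramagnet therefore satisfies

$$
\mathcal V[f]\le\frac12\int\frac{d\omega}{2\pi}\,\frac{\hat f(\omega)^2}{G''(\hat\chi(\omega))}. \tag{7}
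$$

We use (7) only for bounded, compactly supported $f$ with $\hat f(0)=0$. For these it survives the limit $\Gamma\downarrow\Gamma_c$. The right side converges by dominated convergence, since $\hat f=O(\omega^2)$, $\hat\chi\le4\Gamma/\omega^2$ and $1/G''\le C(1+\hat\chi^2)$. On the left, the covariance at large time separation is nonnegative by reflection positivity, and Fatou's lemma applies.

### B. Finite susceptibility

We first exclude a continuous transition at which $\chi_c=\chi(\Gamma_c)$ is finite. This step holds for every $\alpha>0$ and needs no scaling assumption.

Take an arbitrary Parisi function $x(q)$ and set $y=\beta x$. The eigenvalues of the zero-frequency block of $Q$ are

$$
D(q)=\chi+\int_q^{q_{EA}}y(q')\,dq' .
$$

The relation $\Lambda=G'(Q)$ shows that the variance of $h$ grows at rate $G''(D(q))$. Parisi's equation is therefore

$$
\partial_q\phi=-\tfrac12G''(D)\,\big[\phi''+y\,\phi'^2\big], \tag{8}
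$$

where $\beta\phi(q_{EA},h)$ is the logarithm of the partition function of (5). Along the associated diffusion of $h$, the magnetization $\phi'$ is a martingale starting at zero. The self-consistency conditions thus give

$$
\chi=\mathbb E\,\phi''(q_{EA},h),\qquad
q_{EA}=\int_0^{q_{EA}}G''(D)\;\mathbb E\big[\phi''(q,h)^2\big]\,dq . \tag{9}
$$

These equations keep their form at $T=0$.

Let $\chi_1$ be the susceptibility of (5) at $h=0$. The GHS inequality gives $0\le\phi''(q_{EA},h)\le\chi_1$, and hence $\chi\le\chi_1$. Differentiate (8) twice in $h$, apply the maximum principle, and use (3):

$$
\frac1{\phi''(q,h)}\ge\frac1{\chi_1}-\big[G'(D)-G'(\chi)\big]
\ge\frac1{\chi_1}-(1-\alpha)\Big(\frac1\chi-\frac1D\Big).
$$

If $\chi/\chi_1\ge1-\alpha$, this implies $\phi''\le D\chi_1/\chi$, because $D\ge\chi$. Equations (9) and (3) then give $q_{EA}\le(1-\alpha)(\chi_1/\chi)^2q_{EA}$. Every glass solution therefore has

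$$
\chi_1/\chi\ge(1-\alpha)^{-1/2}>1 . \tag{10}
$$

Now let $\Gamma\uparrow\Gamma_c$. Fatou's lemma gives $\chi\ge\chi_c-o(1)$. The kernel converges pointwise to the critical kernel $\Lambda_c$, and its integral is $G'(\chi)$. So the positive part of $\Lambda-\Lambda_c$ has mass

$$
\mu=G'(\chi)-G'(\chi_c)+o(1)\le(1-\alpha)\big(\chi_c^{-1}-\chi^{-1}\big)+o(1).
$$

By the Lebowitz inequality, adding a positive kernel of mass $\mu$ lowers the inverse susceptibility by at most $\mu$. The difference between $\Gamma$ and $\Gamma_c$ is absorbed by a rescaling of time that tends to one. Using also Griffiths' monotonicity,

$$
\frac1{\chi_1}\ge\frac\alpha{\chi_c}+\frac{1-\alpha}\chi-o(1)\ge\frac1\chi-o(1).
$$

The first inequality keeps $\chi_1$ bounded, and the second then forces $\chi_1/\chi\to1$. This contradicts (10). A continuous transition requires $\chi_c=\infty$.

### C. Infinite susceptibility and a sum rule

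If $\chi_c=\infty$ and $R(\infty)=0$, the measure (5) is a critical long-range Ising chain. We use the following standard description of such a point [11,12].

**(S1)** $R(\tau)\simeq a|\tau|^{-\eta}$ with $0<\eta\le1$. Power-law decay is also assumed in [2].

**(S2)** For $\eta<1$ the four-point function has a scaling limit, which is covariant under smooth changes of time $\theta$. That is, replacing the kernel by $[\theta'(u)\theta'(v)]^{1-\eta/2}\Lambda(\theta(u)-\theta(v))$ replaces $\sigma(u)$ by $\theta'(u)^{\eta/2}\sigma(\theta(u))$.

**(S3)** There is a leading even scaling operator, of dimension $\Delta_E$. At large $t$ the covariance of $\sigma(0)\sigma(\tau)$ and $\sigma(t)\sigma(t+\tau')$ behaves as $c(\tau)c(\tau')t^{-2\Delta_E}$, with $c$ continuous and not identically zero.

Property (S2) says that at a fixed point a slow variation of the microscopic time unit can be absorbed in the normalization of $\sigma$. For Möbius maps it is the usual conformal invariance.

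**The case $\eta=1$.** The Simon–Lieb criterion [13] states that $\chi$ is finite if, for some $L$,

$$
2R(L)+\int_{|u|<L}\int_{|v|>L}R(u)\Lambda(u-v)\,du\,dv<1 .
$$

The first term comes from the two Trotter bonds crossing $\pm L$. Here $\hat\chi\simeq2a\ln(1/\omega)$, so (4) gives $\int_{|\tau|>L}\Lambda\simeq(1-\alpha)/(2a\ln L)$. The left side tends to $1-\alpha<1$, which contradicts $\chi_c=\infty$. From now on $0<\eta<1$.

**The amplitude.** The Fourier transform of $|\tau|^{-x}$ is $b(x)|\omega|^{x-1}$, where $b(x)=2(-x)!\sin(\pi x/2)$. Equation (4) fixes the tail of $\Lambda$:

$$
A\equiv\lim_{\tau\to\infty}\tau^2\Lambda(\tau)R(\tau)
=-\frac{1-\alpha}{b(\eta)b(2-\eta)}
=\frac{(1-\alpha)(1-\eta)}{2\pi\tan(\pi\eta/2)} . \tag{11}
$$

A Gaussian field with covariance $(\lambda_+-\hat\Lambda)^{-1}$ would have the same amplitude without the factor $1-\alpha$.

**Bounds on four spins.** For four ordered times put $P_s=R_{12}R_{34}$, $P_t=R_{14}R_{23}$ and $P_u=R_{13}R_{24}$. Then

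$$
P_s+P_t-P_u\le\langle\sigma_1\sigma_2\sigma_3\sigma_4\rangle\le P_s+P_t+P_u . \tag{12}
$$

The upper bound is Lebowitz's. The lower bound is the expansion of Ginibre's inequality for two independent copies,

$$
\big\langle(\sigma_1-\sigma_1')(\sigma_2+\sigma_2')(\sigma_3-\sigma_3')(\sigma_4+\sigma_4')\big\rangle\ge0 .
$$

Bounds of the same form are known in the conformal bootstrap under an assumption on the spectrum [14].

In the scaling limit we can therefore write the four-point function as $P_s+P_t+(2\epsilon-1)P_u$. Here $\epsilon(z)\in[0,1]$ depends on the cross ratio, and cyclic symmetry gives $\epsilon(z)=\epsilon(1-z)$. Define

$$
F=\frac{\mathrm{Cov}\big(\sigma(x)\sigma(y),\,\sigma(u)\sigma(v)\big)}{R(x-y)R(u-v)} .
$$

Send $x,y$ to $0,\infty$ by a Möbius map, and call the images of $u,v$ by $t,rt$ with $|r|<1$. If $r>0$ the two pairs do not interlace, and we set $z=1-r$. If $r<0$ they interlace, and we set $z=1/(1-r)$. In these two cases $F$ equals, respectively,

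$$
F_1=z^\eta\big[(1-z)^{-\eta}-1+2\epsilon\big],\qquad
F_2=z^{-\eta}+(1-z)^{-\eta}-2+2\epsilon . \tag{13}
$$

The Gaussian function $F^0$ corresponds to $\epsilon=1$.

By reflection positivity, $F_1$ is a sum of conformal blocks $z^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;z)$ with nonnegative coefficients. Since $F_1=O(z^\eta)$, only $\Delta\ge\eta$ occurs. Consequently **$F_1/z^\eta$ is nondecreasing**.

**The sum rule.** We apply (S2) to first order, with $\theta=\tau+\xi(\tau)$. This is the analogue of the reparametrization mode of the SYK model [15]; for related work on sum rules in long-range models see [16]. Put

$$
B(u,v)=\xi'(u)+\xi'(v)-2\,\frac{\xi(u)-\xi(v)}{u-v} .
$$

Then $\delta\Lambda=(1-\eta/2)B\Lambda$ and $\delta R=(\eta/2)BR$. Linear response gives

$$
\frac\eta2B(x,y)=\Big(1-\frac\eta2\Big)A\int_{u<v}\frac{B(u,v)\,F}{(u-v)^2}\,du\,dv . \tag{14}
$$

The integral converges absolutely, because $B=O((u-v)^2)$ at short distance.

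Take $x=0$, $y\to\infty$ and $\xi(t)=t\psi(t)$, with $\psi$ smooth, even, compactly supported and $\psi(0)=1$. Then $B(x,y)=1$, and

$$
B(t,rt)=t\psi'(t)+rt\psi'(rt)+\frac{1+r}{1-r}\,[\psi(rt)-\psi(t)] .
$$

The measure in (14) is $dr\,dt/[(1-r)^2|t|]$, and Frullani's formula gives

$$
\int B(t,rt)\,\frac{dt}{|t|}=2\,\frac{1+r}{1-r}\ln\frac1{|r|}-4 .
$$

Thus (14) becomes

$$
\frac{\eta}{2(2-\eta)A}=I[F]\equiv\int_0^1(u_1F_1+u_2F_2)\,dz, \tag{15}
$$

where

$$
u_1(z)=\sum_{n\ge2}\frac{n-1}{n(n+1)}\,z^{n-2},\qquad
u_2(z)=\Big(z-\frac12\Big)\ln\frac z{1-z}-1 .
$$

Both functions are convex, and $\int_0^1u_1=-\int_0^1u_2=\frac12$.

Equation (15) also holds for the Gaussian field. Combining it with (11) yields

$$
\frac1{1-\alpha}=\frac{I[F]}{I[F^0]},\qquad I[F^0]=\eta\,d(\eta),\qquad
d(\eta)=\frac{\pi\tan(\pi\eta/2)}{(1-\eta)(2-\eta)} . \tag{16}
$$

As a check, the known expansion at small $\eta$ [12] agrees to first order with $\epsilon=0$ in (13). This gives $I[F]\simeq\eta/2$, and (15) gives $A\to\frac12$. That is the Anderson–Yuval–Kosterlitz critical coupling [17].

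**An upper bound on $I[F]$.** From (13),

$$
I[F]-I[F^0]=2\int_0^1(1-z^\eta)u_1\,dz+2\int_0^1\epsilon\,(z^\eta u_1+u_2)\,dz . \tag{17}
$$

The first term is

$$
\sum_{n\ge2}\frac{2\eta}{n(n+1)(n-1+\eta)}\le\eta\Big[\frac1{3(1+\eta)}+\frac16\Big].
$$

Since $\epsilon u_1\ge0$, the second term is at most $\int_0^{1/2}\epsilon\,U\,dz$, where

$$
U(z)=2\,[u_1(z)+u_1(1-z)+2u_2(z)] .
$$

By convexity and symmetry, $U$ decreases on $(0,\frac12)$, and its integral there is zero. So $W(z)=\int_0^zU$ is nonnegative and vanishes at both ends. The required primitives are

$$
\int_0^zu_1=\sum_{n\ge2}\frac{z^{n-1}}{n(n+1)},\qquad
\int_0^zu_2=\frac{z(1-z)}2\ln\frac{1-z}z-\frac z2 .
$$

Using $\mathrm{Li}_2(\frac12)=\pi^2/12-\frac12\ln^22$, they give

$$
\int_0^{1/2}W\,dz=\tfrac{13}3\ln2-2\ln^22-\tfrac{11}6<0.21 .
$$

Now substitute $2\epsilon=F_1/z^\eta-(1-z)^{-\eta}+1$ and integrate by parts. The monotone term $F_1/z^\eta$ contributes a nonpositive amount, so

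$$
\int_0^{1/2}\epsilon\,U\,dz\le\frac\eta2\int_0^{1/2}\frac{W\,dz}{(1-z)^{1+\eta}}\le0.21\,\eta\,2^\eta .
$$

Every critical solution therefore satisfies

$$
\frac1{1-\alpha}\le1+\frac{n(\eta)}{d(\eta)},\qquad
n(\eta)=\frac1{3(1+\eta)}+\frac16+0.21\cdot2^\eta . \tag{18}
$$

### D. An unstable mode

We next see what stability requires when $\eta<\frac12$.

First, $\Delta_E$ must exceed $\frac12$. Indeed $c(0)=0$ because $\sigma^2=1$, so $c$ is not constant. There is then an admissible $f$ with $\int f=0$ and $\int fc\ne0$. If $\Delta_E\le\frac12$, it has $\mathcal V[f]=\infty$, in violation of (7). This is the mechanism of Larkin and Pikin [18]. We may thus assume that $\mathcal V$ is finite on bounded functions of compact support.

Take

$$
f=f_+-m_L\mathbf 1_{|\tau|<1},\qquad f_+(\tau)=|\tau|^{\eta-3/2}\,\mathbf 1_{1<|\tau|<L},
$$

with $m_L$ chosen so that $\hat f(0)=0$. It stays bounded as $L\to\infty$.

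For $1/L\ll|\omega|\ll1$ we have $\hat f\simeq b(\frac32-\eta)|\omega|^{1/2-\eta}$. The ranges $|\omega|<1/L$ and $|\omega|>1$ contribute $O(1)$ to the right side of (7). By (4), that side equals

$$
\Big[\frac{a^2S_0}{1-\alpha}+o(1)\Big]\ln L ,
$$

with

$$
S_0=\frac{b(\eta)^2\,b(\frac32-\eta)^2}{2\pi}
=\frac{16\sin^2(\pi\eta/2)\,(1+\sin\pi\eta)\,\big[(-\eta)!\,(\eta-\frac12)!\big]^2}{\pi(1-2\eta)^2}. \tag{19}
$$

On the left side, $\sqrt{\mathcal V}$ is a seminorm, so the term containing $m_L$ changes it by $O(1)$. All covariances entering $\mathcal V[f_+]$ are nonnegative by Griffiths' inequality. Fatou's lemma and the lower bound in (12) then give $\mathcal V[f]\ge[a^2S-o(1)]\ln L$, where

$$
S=\int_{u<v}(v-u)^{-3/2}\,F(0,1;u,v)\big|_{\epsilon=0}\;du\,dv .
$$

Hence stability requires

$$
\frac S{S_0}\le\frac1{1-\alpha}. \tag{20}
$$

To evaluate $S$, substitute $u=t/(1+t)$ and $v=rt/(1+rt)$. The measure becomes

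$$
(1-r)^{-3/2}\,dr\;\big|t(1+t)(1+rt)\big|^{-1/2}\,dt .
$$

Let $K$ be the complete elliptic integral as a function of its parameter, and put $\kappa(z)=4[K(z)+K(1-z)]$. The integral over $t$ equals $\kappa(z)$ for $r>0$ and $\sqrt z\,\kappa(z)$ for $r<0$. Therefore

$$
S=\int_0^1\kappa(z)\Big\{z^{\eta-3/2}\big[(1-z)^{-\eta}-1\big]+\tfrac12\big[z^{-\eta}+(1-z)^{-\eta}-2\big]\Big\}\,dz .
$$

Convexity of $K$ gives $\kappa\ge8K(\frac12)>14.83$. The second term in braces integrates to $\eta/(1-\eta)$. The first integrates to

$$
\sum_{n\ge1}\frac{(\eta)_n}{n!\,(n+\eta-\frac12)}\ge\frac{2\eta}{1+2\eta}+\eta\,(4\ln2-2).
$$

Here we used $(\eta)_n/n!\ge\eta(1+\eta)/n$ and $(1+\eta)/(n+\eta-\frac12)\ge1/(n-\frac12)$ for $n\ge2$. Finally, $2/(1+2\eta)+1/(1-\eta)\ge\frac83$. Altogether,

$$
S\ge14.83\,\big(4\ln2+\tfrac23\big)\,\eta>51\,\eta . \tag{21}
$$

### E. Results for the ROM

For the ROM, (2) gives

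$$
G'(\chi)=\frac{\sqrt{1+4\chi^2}-1}{2\chi},\qquad
\chi^2G''(\chi)=\frac12\Big(1-\frac1{\sqrt{1+4\chi^2}}\Big).
$$

The usual condition for a continuous transition, $\chi^2G''=1$, is never met, even as $\chi\to\infty$. By Sec. III B, the only remaining candidate is a critical solution with some exponent $\eta<1$. We exclude it using only $\alpha\ge\frac12$.

**No solution has $\eta\ge\frac15$.** For $\alpha\ge\frac12$, inequality (18) requires $n(\eta)\ge d(\eta)$. The function $2^{-\eta}n$ decreases, and $2^{-\eta}d$ increases. Since

$$
n(\tfrac15)<0.686,\qquad d(\tfrac15)>0.708,
$$

the requirement fails for all $\eta\ge\frac15$.

**Every solution with $\eta<\frac15$ is unstable.** On this interval $n\le0.71$, by convexity. Using $\tan x\ge x$ in (18),

$$
\frac\eta{1-\alpha}\le\eta+0.144\,(1-\eta)(2-\eta)<0.408, \tag{22}
$$

because the middle expression increases with $\eta$.

The ratio $S_0/\eta^2$ also increases on this interval. In its logarithmic derivative, the factor $\sin^2(\pi\eta/2)/\eta^2$ contributes more than $-0.34$, and the factorials contribute at least $-4\ln2$. The factor $(1-2\eta)^{-2}$ contributes at least $4$, and $1+\sin\pi\eta$ contributes a positive amount.

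At $\eta=\frac15$, with $(-0.2)!=1.16423$ and $(-0.3)!=1.29806$, formula (19) gives $S_0/\eta^2<122.5$. By (21),

$$
\frac{\eta S}{S_0}>\frac{51}{122.5}>0.416 . \tag{23}
$$

Inequalities (22) and (23) contradict the stability condition (20). This establishes the result stated in the Introduction.

The unstable perturbation has $\hat f(0)=0$ and is spread over many nonzero frequencies. The static approximation retains only $\omega=0$, so it cannot detect this perturbation.

## IV. Conclusions

Under the premises stated in the Introduction, the random orthogonal model has no continuous transition at zero temperature. Where the paramagnet gives way to the glass, either the correlation functions jump or the plateau $R(\infty)$ appears at a finite height. The continuous transition found in [2] is an artifact of the static approximation, and there are no critical exponents to compute for it.

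The reason is the macroscopic degeneracy of the largest eigenvalue. It keeps $\chi^2G''$ away from one, so a transition at finite susceptibility is impossible. It also forces a critical solution to be strongly non-Gaussian. The sum rule allows this only when correlations decay very slowly, and Ginibre's inequality then makes their fluctuations too large for stability.

Several questions remain open. We have not located the transition or shown that the transverse magnetization jumps there. Critical decays that are not power laws fall outside (S1). For $\alpha<\frac12$ we have excluded a transition at finite susceptibility, but not every critical solution. A mathematical proof for the Hamiltonian (1) would also require justifying the replica equations at $T=0$ and deriving (S1)–(S3) for the self-consistent kernel.
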